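# Sharp global well-posedness for diffeomorphic growth driven by a reaction–diffusion potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsieh, Arguillère, Charon and Younes proved global well-posedness for an elastic shape evolution coupled to a reaction–diffusion equation. They assume bounded nonlinearities and a velocity space embedded in $C^3_0$, which for $H^s(\mathbb R^d)$ means $s>d/2+3$. We prove global well-posedness for every $s>1$, in every dimension and on every bounded open set. The reaction may be unbounded, and the stress may grow like $|p|^{\gamma_*}$, where $\gamma_*=\min\{1,2(s-1)/d\}$. Both thresholds are optimal: for $s\le1$ a solution can fail to exist even locally, and above $\gamma_*$ solutions can blow up in finite time. We also strengthen the original theorem for general velocity spaces.

## 1. The model and previous results

Let $\Omega\subset\mathbb R^d$ be bounded and open. No boundary regularity is assumed. Let $C_0^m$ be the space of $C^m$ vector fields that vanish at infinity together with their derivatives up to order $m$, with norm $\|\cdot\|_{m,\infty}$. Let $\mathcal D^m$ be the group of $C^m$ diffeomorphisms in $\mathrm{id}+C^m_0$. A subset of $\mathcal D^m$ is *bounded* if it lies in some
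$$\mathcal D^m_L=\{\varphi\in\mathcal D^m:\ \|\varphi-\mathrm{id}\|_{m,\infty}+\|(D\varphi)^{-1}\|_\infty\le L\}.$$

Fix $\omega>0$ and a Hilbert space $V$ of vector fields. The unknowns are a deformation $\varphi(t)$ and a potential $p(t)$ on $M_t=\varphi(t,\Omega)$. Put $u=p\circ\varphi$ and $J=J_\varphi=\det D\varphi$. The model of [1] is
$$\dot\varphi=v\circ\varphi,\qquad \varphi(0)=\mathrm{id},\tag{1a}$$
$$\omega\langle v,w\rangle_V+(A_\varphi v\,|\,w)=-\int_{M_t}\chi\,Q(p)\operatorname{div}w\qquad\text{for all }w\in V,\tag{1b}$$
$$\partial_t(Ju)=\operatorname{div}(a_\varphi\nabla u)+JR(u)\ \text{ in }\Omega,\qquad u(0)=p_0,\tag{1c}$$
with zero flux through $\partial\Omega$. Here $A_\varphi$ is the elastic operator and $\chi$ is a weight. The matrix
$$a_\varphi=J(D\varphi)^{-1}(S_\varphi\circ\varphi)(D\varphi)^{-T}$$
is the pull-back of the diffusion tensor $S_\varphi$. Equation (1c) is the one analysed in [1, §3], where the unknown is $Ju$.

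Consider two structural hypotheses.

**(D)** On bounded subsets of $\mathcal D^m$, the map $\varphi\mapsto a_\varphi\in L^\infty(\Omega;\mathbb R^{d\times d})$ is bounded, Lipschitz and uniformly elliptic.

**(A)** The operator $A_\varphi\in\mathcal L(V,V^*)$ is symmetric and nonnegative, and is Lipschitz in $\varphi$ on bounded subsets of $\mathcal D^m$.

**Known theorem** ([1, Theorem 3]). *Assume (D), (A) and $V\hookrightarrow C_0^{m+1}$ with $m\ge2$. Let $R,Q$ be bounded and Lipschitz, and let $\chi$ be an integrable Lipschitz cutoff. Then (1) has a unique global solution for every $p_0\in L^2(\Omega)$.*

In the arXiv version of [1], the cutoff and the Lipschitz dependence in (D) appear in the proof rather than in the statement. I count them as hypotheses; see the remark in §5.

To my knowledge this is the best result available for (1). The purely advective model is treated in [2], and both are surveyed in [3]. The numerical difficulty caused by high-order regularization in such models is the subject of [4]. For different, unregularized growth models, Bressan–Lewicka [5] and Abels–Blawid–Dolzmann [6] prove local well-posedness on $C^{2,\mu}$ domains.

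## 2. Results

We use one of the following assumptions on the data.

**(N$_q$)**, $2\le q<\infty$: $R$ and $Q$ are Lipschitz, and $p_0\in L^q(\Omega)$.

**(N$_\infty$)**: $R$ and $Q$ are locally Lipschitz, $xR(x)\le C(1+x^2)$, and $p_0\in L^\infty(\Omega)$.

The second allows $R(x)=x-x|x|$ and $R(x)=x-x^3$. Both imply
$$\operatorname{sgn}(x)R(x)\le |R(0)|+C|x|.\tag{2}$$

Put $\mathcal E_T=C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$. An *$L^q$-solution* on $[0,T]$ is a pair
$$\varphi\in C([0,T];\mathcal D^m),\qquad u\in\mathcal E_T\cap L^\infty(0,T;L^q)$$
such that (1a) holds in integrated form in $C_0^m$, with $v$ given by (1b), and (1c) holds weakly against all test functions in $H^1(\Omega)$.

In the main theorem, $V=H^s(\mathbb R^d;\mathbb R^d)$ with norm $\|(1-\Delta)^{s/2}v\|_2$. For $s>d/2$ these are the Matérn spaces proposed in [1]. The operator $A_\varphi$ is that of linear elasticity, possibly anisotropic and with merely measurable moduli:

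**(E)** We have
$$(A_\varphi v|w)=\int_\Omega\big(E_\varphi\,(Dv\circ\varphi)\big):(Dw\circ\varphi)\,J_\varphi .$$
Here $E_\varphi(y)$ is a symmetric linear map on $d\times d$ matrices, with $0\le E_\varphi\le\Lambda$ for a fixed $\Lambda$. The map $\varphi\mapsto E_\varphi\in L^\infty(\Omega)$ is Lipschitz on bounded subsets of $\mathcal D^1$.

The isotropic law $EX=\lambda\operatorname{tr}(X)I+\mu(X+X^T)$ with $\lambda,\mu\ge0$ satisfies (E). A constant positive definite diffusion tensor satisfies (D) with $m=1$. So does a tensor built from a uniformly nondegenerate frame that is transported by $D\varphi$ and normalized.

Set
$$\alpha=2(s-1),\qquad \gamma_*=\min\{1,\alpha/d\}.$$

**Theorem A.** *Let $d\ge1$, $s>1$, $V=H^s$, $\chi=1$ and $m=1$. Assume (D), (E) and (N$_q$) for some $q\in[2,\infty]$ with $q>d/\alpha$. Then (1) has a unique maximal $L^q$-solution, defined on an interval $[0,T^*)$. If*
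$$|Q(x)|\le C(1+|x|^{\gamma_*}),\tag{3}$$
*then $T^*=\infty$. In that case, for $q<\infty$ and every $T$, the map $p_0\mapsto(\varphi-\mathrm{id},u)$ is Lipschitz from bounded subsets of $L^q$ to $L^\infty(0,T;C_0^1\times L^q)$.*

*If $Q$ is bounded, then $\sup_{t\ge0}\|v(t)\|_{1,\infty}\le C(d,s,\omega,\Lambda)\|Q\|_\infty$.*

For $d=3$, the condition $s>9/2$ becomes $s>1$. Among integer values of $s$, a fourth-order velocity equation replaces a tenth-order one. The flow consists of $C^1$ diffeomorphisms even when $V$ contains unbounded vector fields. Data in $L^2$ are allowed as soon as $s>1+d/4$.

**Theorem B (optimality).**

*(a) Let $d\ge2$, $0<s\le1$, $\Omega=(0,1)^d$, $E=0$ and $\chi=Q=1$, so that (1b) reads $\omega(1-\Delta)^sv=\nabla1_{M_t}$. For no $T>0$ is there a field $v\in L^1(0,T;W^{1,\infty})$ which, together with its flow, satisfies this equation for almost every $t$.*

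*(b) Let $s>1$ and $\gamma>\gamma_*$, with either $\gamma\ge1$ or $\gamma<2s/d$. Take isotropic elasticity, $S_\varphi=I$, $\chi=1$, $R=0$ and $Q(x)=(1+x^2)^{\gamma/2}$. There is $r_*=r_*(d,s,\omega,\lambda,\mu)>0$ such that $T^*<\infty$ whenever $\Omega=B_{r_0}(0)$ with $r_0<r_*$, and $p_0\not\equiv0$ is bounded, radial and nonnegative.*

Since $2s/d=\alpha/d+2/d$, part (b) always covers all exponents slightly above $\gamma_*$. Hence the exponent in (3) cannot be increased for any $s>1$ or any $d$. When $s\ge d/2$, part (b) covers every $\gamma>\gamma_*$.

**Theorem C (general velocity spaces).** *Let $V\hookrightarrow C_0^{m+1}$ with $m\ge1$, and let $\chi$ be bounded and Lipschitz. Assume (D), (A) and (N$_q$) for some $q\in[2,\infty]$. Then (1) has a unique maximal $L^q$-solution. It is global if either*

1. *$Q$ is bounded and $\chi\in L^1$; or*
2. *$R(0)=0$, $|Q(x)|\le C(1+|x|)$ and $Q(0)\chi\in L^1$.*

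The known theorem is case 1 with $q=2$, $m\ge2$ and $R$ bounded.

**Method and credits.** There are two main obstacles. First, the argument of [1] uses $\nabla J$, whereas our $J$ is only known to be continuous. Second, for $s$ near $1$, uniqueness requires a Lipschitz estimate for $u$ in $L^q$ with $q$ large, and neither the domain nor the coefficients are regular.

For perturbations of $a_\varphi$, we combine Cauchy's estimate with the $L^q$-dissipativity of slightly complex coefficients. Such dissipativity is due to Cialdea–Maz'ya [7] and Carbonaro–Dragičević [8]; see also [9]. Analytic dependence on coefficients is a standard device, used for instance in [10]. For perturbations of $J$, we prove a bound on $t\,\partial_tu$. We also use Combes–Thomas exponential weights, the particle-trajectory method, and a logarithmic estimate of Beale–Kato–Majda type; see [11] for the last two.

## 3. Linear parabolic estimates

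In this section $J:[0,T]\to L^\infty(\Omega)$ is Lipschitz, $a(t,y)$ is a real measurable matrix, and
$$L^{-1}\le J\le L,\qquad T\|\dot J\|_\infty\le L,\qquad |a|\le L,\qquad a\xi\cdot\xi\ge L^{-1}|\xi|^2.\tag{4}$$
Let $F,g\in L^2((0,T)\times\Omega)$ and $u_0\in L^2$. We say that $u\in L^2(0,T;H^1)$ solves $J\partial_tu=\operatorname{div}F+g$ with datum $u_0$ if, for almost every $t$ and all $\eta\in H^1(\Omega)$,
$$\int J(t)u(t)\eta=\int J(0)u_0\eta+\int_0^t\!\!\int\big(-F\cdot\nabla\eta+(g+\dot Ju)\eta\big).\tag{5}$$
Thus (1c) corresponds to $F=a_\varphi\nabla u$ and $g=JR(u)-\dot Ju$.

**Lemma 1 (chain rule).** *Such a solution lies in $\mathcal E_T$, and $u(0)=u_0$. Suppose that $U=(u_1,\dots,u_n)$ satisfies $J\partial_tu_i=\operatorname{div}F_i+g_i$, and that $\Phi\in C^2(\mathbb R^n)$ has bounded Hessian. Then $\int J\Phi(U)$ is absolutely continuous, and*
$$\frac d{dt}\int J\Phi(U)=\int\Big(-\sum_{i,j}\Phi_{ij}(U)F_i\cdot\nabla u_j+\sum_i\Phi_i(U)g_i+\dot J\,\Phi(U)\Big).$$

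*Proof.* We use Steklov averages $f_\varepsilon(t)=\varepsilon^{-1}\int_t^{t+\varepsilon}f$ on $[0,T']$, where $T'<T$. From (5),
$$\int J\,\partial_tu_\varepsilon\,\eta=\int(-F_\varepsilon\cdot\nabla\eta+g^\varepsilon\eta),\qquad g^\varepsilon=(g+\dot Ju)_\varepsilon-(\dot J)_\varepsilon\,u(\cdot+\varepsilon).$$
As $\varepsilon\to0$, we have $F_\varepsilon\to F$ and $g^\varepsilon\to g$ in $L^2$, and $u_\varepsilon\to u$ in $L^2H^1$.

Test the difference of two such equations with $u_\varepsilon-u_{\varepsilon'}$. This shows that $\int J(u_\varepsilon-u_{\varepsilon'})^2\to0$ in $W^{1,1}(0,T')$, hence uniformly. So $u\in C([0,T'];L^2)$. Backward averages give continuity at $T$, and (5) gives $u(0)=u_0$.

Finally, test with $\Phi_i(U_\varepsilon)$, which converges to $\Phi_i(U)$ in $L^2H^1$. Sum over $i$, integrate in time and let $\varepsilon\to0$. ∎

**Lemma 2.** *Let $b$ be a complex measurable matrix with $|b|\le1/(2L)$. The problem*
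$$J\partial_tu=\operatorname{div}((a+b)\nabla u+F)+g,\qquad u(0)=u_0,$$
*has a unique complex-valued solution, and $\|u\|_{\mathcal E_T}\le C(L,T)(\|u_0\|_2+\|F\|_2+\|g\|_2)$.*

*Proof.* The estimate and uniqueness follow from Lemma 1 with $\Phi=|u|^2$ and Gronwall's lemma. For existence, take Galerkin approximations in increasing finite-dimensional subspaces with dense union in $H^1(\Omega)$. Their mass matrices are Lipschitz in time and uniformly positive definite. The approximations satisfy the same energy estimate, and any weak limit satisfies (5). ∎

Write $\|f\|_{\nu,t}$ for the norm of $L^\nu(\Omega,J(t)\,dy)$.

**Lemma 3.** *Let $2\le\nu<\infty$ and $|b|\le1/(\nu L)$. Suppose that $J\partial_tu=\operatorname{div}((a+b)\nabla u)+g$ and*
$$\operatorname{Re}(g\bar u)\le J\big(c(t)|u|^2+h|u|\big),$$
*where $0\le c\in L^1(0,T)$ and $0\le h\in L^1L^\nu$. Then*
$$\|u(t)\|_{\nu,t}\le\exp\Big(\int_0^t\big(c+\|\dot J/J\|_\infty\big)\Big)\Big(\|u_0\|_{\nu,0}+\int_0^t\|h(\tau)\|_{\nu,\tau}\,d\tau\Big).$$
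*If $b=0$, this also holds for $\nu=\infty$.*

*Proof.* Define $\theta$ by $\theta(0)=\theta'(0)=0$ and $\theta''(r)=\nu(\nu-1)\min(r,n)^{\nu-2}$. Direct integration gives
$$\theta'/r\le\theta''\le(\nu-1)\theta'/r,\qquad r\theta'\le\nu\theta,\qquad \theta'\le\nu r^{\nu-1}.$$
The last two inequalities imply $\theta'\le\nu\theta^{1-1/\nu}$.

Apply Lemma 1 to $U=(\operatorname{Re}u,\operatorname{Im}u)$ and $\Phi(U)=\theta(|U|)$. The Hessian of $\Phi$ has eigenvalues $\theta''$ and $\theta'/r$, where $r=|u|$. Diagonalizing it gives
$$\sum\Phi_{ij}F_i\cdot\nabla u_j\ge\frac{\theta'}r\Big(\frac1L-(\nu-1)|b|\Big)|\nabla u|^2\ge0.$$
Put $Y^\nu=\int J\theta(|u|)$. Hölder's inequality yields
$$(Y^\nu)'\le\nu\big(c+\|\dot J/J\|_\infty\big)Y^\nu+\nu\|h\|_{\nu,t}Y^{\nu-1}.$$
Integrate this inequality and let $n\to\infty$. For the last assertion, let $\nu\to\infty$. ∎

For the rest of this section, $2\le q<\infty$ and $C=C(q,L)$. We fix a real solution of
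$$J\partial_tu=\operatorname{div}(a\nabla u)+g,\qquad\text{with}\quad N:=\|u_0\|_q+\|g\|_{L^1L^q}<\infty .$$

**Lemma 4 (changing $a$).**

*(i) Let $b$ be real and bounded, and let $J\partial_tz=\operatorname{div}(a\nabla z+b\nabla u)$ with $z(0)=0$. Then $\sup_t\|z\|_q\le CN\|b\|_\infty$.*

*(ii) Let $\tilde a$ satisfy (4), and let $J\partial_t\tilde u=\operatorname{div}(\tilde a\nabla\tilde u)+\tilde g$. Then*
$$\sup_t\|\tilde u-u\|_q\le C\big(\|\tilde u_0-u_0\|_q+\|\tilde g-g\|_{L^1L^q}+N\|\tilde a-a\|_\infty\big).$$

*Proof.* Normalize $\|b\|_\infty=1$ and put $\rho=1/(qL)$. For complex $|\zeta|<\rho$, let $u^\zeta$ be the solution with matrix $a+\zeta b$ and data $u_0,g$.

The difference $u^{\zeta'}-u^\zeta$ solves the problem of Lemma 2 with matrix $a+\zeta b$, with $F=(\zeta'-\zeta)b\nabla u^{\zeta'}$, and with the other data zero. Hence $\zeta\mapsto u^\zeta\in\mathcal E_T$ is continuous. Dividing by $\zeta'-\zeta$ shows that it is holomorphic, with $\partial_\zeta u^\zeta|_{\zeta=0}=z$.

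Lemma 3 gives $\|u^\zeta(t)\|_q\le CN$. Apply Cauchy's estimate to $\zeta\mapsto\int u^\zeta(t)\eta$, for $\eta\in L^2$ with $\|\eta\|_{q'}\le1$. This gives
$$\|\partial_\zeta u^\zeta(t)\|_q\le CN\qquad(|\zeta|\le\rho/2),$$
which proves (i).

For (ii), linearity and Lemma 3 reduce us to the case $\tilde u_0=u_0$, $\tilde g=g$. Put $\delta=\|\tilde a-a\|_\infty$. If $0<\delta\le\rho/2$, take $b=(\tilde a-a)/\delta$ and integrate the last display over $\zeta\in[0,\delta]$. If $\delta>\rho/2$, use $\|u\|_q+\|\tilde u\|_q\le CN$. ∎

For a function $f$ on $(0,T]$ with values in a Banach space, set
$$\|f\|_*=\sup_t\|f(t)\|+\sup_{t'<t}\frac{\|f(t)-f(t')\|}{\log(t/t')}.$$
For $u$ and $g$, the Banach space is $L^q$.

**Lemma 5 (time regularity).** *Suppose also that $a$ is Lipschitz in time, with $T\|\dot a\|_\infty\le L$. Then $\|u\|_*\le C(\|u_0\|_q+T\|g\|_*)$.*

*Proof.* Assume $\|g\|_*<\infty$. The function $tg$ is Lipschitz from $[0,T]$ to $L^q$ and vanishes at $0$. Its derivative $h$ satisfies $\|h(t)\|_q\le\|g\|_*$.

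Let $u_n$ be the Galerkin approximations, and put $z_n=t\,\partial_tu_n$. For $\eta$ in the Galerkin space,
$$\int Jz_n\eta+t\int a\nabla u_n\cdot\nabla\eta=\int tg\,\eta .$$
This finite-dimensional identity shows that $z_n$ is Lipschitz on $[0,T]$ and that $z_n(0)=0$. Differentiating it, with $b=a+t\dot a$, gives
$$\int J\,\partial_tz_n\,\eta=\int\big(-(a\nabla z_n+b\nabla u_n)\cdot\nabla\eta+(h-\dot Jz_n)\eta\big).$$
Taking $\eta=z_n$ bounds $z_n$ in $\mathcal E_T$. Passing to weak limits, we find that $z=t\,\partial_tu$ solves
$$J\partial_tz=\operatorname{div}(a\nabla z+b\nabla u)+h-\dot Jz,\qquad z(0)=0.$$

Write $z=z^{(1)}+z^{(2)}$, where $z^{(1)}$ is the solution in Lemma 4(i). Since $|b|\le2L$, we have $\sup\|z^{(1)}\|_q\le CN$. The remainder has zero initial value and solves
$$J\partial_tz^{(2)}=\operatorname{div}(a\nabla z^{(2)})+h-\dot Jz^{(1)}-\dot Jz^{(2)}.$$
Lemma 3 and $T\|\dot J\|_\infty\le L$ give $\sup\|z^{(2)}\|_q\le C(T\|g\|_*+N)$.

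Finally, $\|u(t)-u(t')\|_q\le\log(t/t')\sup\|z\|_q$ and $\sup\|u\|_q\le CN$, while $N\le\|u_0\|_q+T\|g\|_*$. ∎

**Lemma 6 (changing $J$).** *Suppose $\|u\|_*<\infty$. Let $(\tilde J,\tilde a)$ satisfy (4) with $\tilde J(0)=J(0)$, and let $\tilde J\partial_t\tilde u=\operatorname{div}(\tilde a\nabla\tilde u)+\tilde g$. Then*
$$\sup_t\|\tilde u-u\|_q\le C\Big(\|\tilde u_0-u_0\|_q+\|\tilde g-g\|_{L^1L^q}+N\|\tilde a-a\|_\infty+\|u\|_*\int_0^T\|\tilde J(t)-J(t)\|_\infty\frac{dt}t\Big).$$

*Proof.* The function $u$ is locally Lipschitz from $(0,T]$ to $L^q$, with $\|\partial_tu\|_q\le\|u\|_*/t$. Since $\|\tilde J(t)-J(t)\|_\infty=O(t)$, we have $(\tilde J-J)\partial_tu\in L^\infty L^q$. Moreover,
$$\tilde J\partial_tu=\operatorname{div}(a\nabla u)+g+(\tilde J-J)\partial_tu .$$
This holds on each $[\varepsilon,T]$, and hence on $[0,T]$ by continuity of $u$ in $L^2$.

Apply Lemma 4(ii) with weight $\tilde J$. The new source increases $N$ by at most the last term of the claimed estimate. This is harmless because $\|\tilde a-a\|_\infty\le2L$. ∎

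## 4. Local theory for the coupled system

For a function $f$ on $\Omega$, let $v[\varphi,f]\in V$ be the Lax–Milgram solution of (1b), with $Q(p)$ replaced by $f\circ\varphi^{-1}$. Put $W(\varphi)f=v[\varphi,f]\circ\varphi$. Then (1a) reads $\dot\varphi=W(\varphi)Q(u)$. In §§5–6 we verify the following property.

**(W$_q$)** The map $\varphi\mapsto W(\varphi)\in\mathcal L(L^q(\Omega),C_0^m)$ is bounded and Lipschitz on bounded subsets of $\mathcal D^m$.

We first record two a priori estimates. Since $\dot J/J=(\operatorname{div}v)\circ\varphi$, Lemma 3 and (2) give, for $2\le\nu\le\infty$,
$$\|p(t)\|_{L^\nu(M_t)}\le\exp\Big(Ct+2\int_0^t\|\operatorname{div}v\|_\infty\Big)\Big(\|p_0\|_\nu+|R(0)|\int_0^t|M_\tau|^{1/\nu}d\tau\Big).\tag{6}$$
Next, apply Lemma 1 with $\Phi=\sqrt{u^2+\varepsilon^2}$, for which $|\Phi-u\Phi'|\le\varepsilon$. Letting $\varepsilon\to0$ gives
$$\|p(t)\|_{L^1(M_t)}\le\|p_0\|_1+\int_0^t\big(C\|p\|_{L^1(M_\tau)}+|R(0)||M_\tau|\big)d\tau.\tag{7}$$
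In both estimates, $C$ is the constant of (2).

**Proposition 7.** *Assume (D). Assume either (N$_q$) and (W$_q$) with $2\le q<\infty$, or (N$_\infty$) and (W$_\nu$) for some finite $\nu\ge2$. Then (1) has a unique maximal solution. If $T^*<\infty$, then $\int_0^{T^*}\|v\|_{m,\infty}\,dt=\infty$.*

*For $q<\infty$, the solution depends Lipschitz continuously on $p_0$, in $L^\infty(0,T;C_0^m\times L^q)$, within any family of solutions for which $\|p_0\|_q$ and $\int_0^T\|v\|_{m,\infty}$ are bounded.*

*Proof.* In Steps 1–3, $q<\infty$.

*Step 1: existence.* To allow restarting, take initial values $\varphi_0\in\mathcal D^m_{L_0}$ and $\|u_0\|_q\le L_0$. Let $\mathcal U$ be the closed ball of radius $1/(2L_0)$ about $\varphi_0$ in $\mathrm{id}+C_0^m$. For $\psi\in\mathcal U$, the map $\psi\circ\varphi_0^{-1}-\mathrm{id}$ is $\frac12$-Lipschitz, so $\mathcal U\subset\mathcal D^m_{2L_0+1}$.

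Choose $L=L(L_0)$ so that the pointwise bounds on $J_\psi$ and $a_\psi$ in (4) hold on $\mathcal U$. Put $K=C(q,L)(L_0+1)$, with the constant of Lemma 5. For $T\le1$, the set
$$\mathcal B=\{f:(0,T]\to L^q:\ \|f\|_*\le K\}$$
is complete in the uniform $L^q$ distance. Below, $C_1$ denotes constants that depend on $L_0$ and on the model, but not on $T$.

Given $f\in\mathcal B$, solve the Banach-space equation
$$\dot\varphi=W(\varphi)Q(f),\qquad\varphi(0)=\varphi_0.$$
By (W$_q$), it has a unique solution in $\mathcal U$ for small $T$, and $\|\dot\varphi\|_{m,\infty}\le C_1$. Since $t-t'\le\log(t/t')$ for $t'<t\le1$, the equation also gives $\|\dot\varphi\|_*\le C_1$.

Thus $J=J_\varphi$ and $a=a_\varphi$ are $C_1$-Lipschitz in time. As $\dot J=\operatorname{cof}D\varphi:D\dot\varphi$, the function $g=JR(f)-\dot Jf$ satisfies $\|g\|_*\le C_1$.

Let $\mathcal Sf$ be the solution of $J\partial_tu=\operatorname{div}(a\nabla u)+g$ with datum $u_0$. If $C_1T\le1$, Lemma 5 gives $\mathcal Sf\in\mathcal B$.

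Let $f,\tilde f\in\mathcal B$ be at distance $\delta$. Gronwall's lemma gives $\|\dot\varphi-\dot{\tilde\varphi}\|_{m,\infty}\le C_1\delta$. Therefore
$$\|J(t)-\tilde J(t)\|_\infty+\|a(t)-\tilde a(t)\|_\infty\le C_1t\delta,\qquad\|g(t)-\tilde g(t)\|_q\le C_1\delta.$$
Lemma 6 yields $\sup\|\mathcal Sf-\mathcal S\tilde f\|_q\le C_1T\delta$. So $\mathcal S$ is a contraction for some $T=T_0(L_0)>0$. Its fixed point is a solution with $\|u\|_*\le K$.

*Step 2: uniqueness and stability.* Take two solutions on $[0,T]$ with the same initial deformation, and suppose that the first has $\|u\|_*<\infty$. Put
$$\delta(t)=\sup_{\tau\le t}\big(\|\varphi-\tilde\varphi\|_{m,\infty}+\|u-\tilde u\|_q\big)(\tau).$$
By (W$_q$), at almost every time $t$,
$$\|\dot\varphi-\dot{\tilde\varphi}\|_{m,\infty}+\|g-\tilde g\|_q\le C\delta(t).$$
The differences of $\varphi$, $J$ and $a$ at time $t$ are therefore at most $C\int_0^t\delta\le Ct\delta(t)$. Lemma 6 on $[0,t]$ gives
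$$\delta(t)\le C\|u_0-\tilde u_0\|_q+C\int_0^t\delta .$$
Hence $\delta(T)\le C\|u_0-\tilde u_0\|_q$.

It follows that any solution, restarted at any time $t_0$, agrees with the solution of Step 1. This proves uniqueness. It also gives $\|\partial_tu(t)\|_q\le K/(t-t_0)$ for $0<t-t_0\le T_0$, where $K$ and $T_0$ depend only on the bounds for $(\varphi,u)$ on $[0,T]$. So every solution has $\|u\|_*$ controlled by those bounds and $T$, and the stability estimate applies to all solutions.

*Step 3: continuation.* A bound on $\int\|v\|_{m,\infty}$ bounds $\varphi$ in $\mathcal D^m$, by differentiating the flow equation and using Gronwall's lemma [12, Ch. 7]. Then (6) bounds $u$ in $L^q$. Step 1 can therefore be restarted with a uniform time step. This proves the continuation criterion and, with Step 2, the last assertion.

*Step 4: the case (N$_\infty$).* If $\|u_0\|_\infty\le L_0$, compose $R$ and $Q$ with the projection onto $[-L_0-1,L_0+1]$, and solve the resulting system in $L^\nu$. By (6) with exponent $\infty$, the truncation is inactive for a time depending only on $L_0$.

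Any two bounded solutions solve a common truncated system, so they coincide. Step 3 applies with exponent $\infty$ in (6). ∎

## 5. Proof of Theorem C

Let $L_V:V\to V^*$ be the Riesz map. The operator $(\omega L_V+A_\varphi)^{-1}$ has norm at most $1/\omega$. By (A) and the resolvent identity, it is Lipschitz in $\varphi$ on bounded sets.

The right side of (1b) is the functional
$$w\mapsto-\int_\Omega f\,\big((\chi\operatorname{div}w)\circ\varphi\big)\,J_\varphi .$$
Since $V\hookrightarrow C_0^2$, this defines an element of $\mathcal L(L^1(\Omega),V^*)$ that is bounded and Lipschitz in $\varphi$ on bounded sets. On such sets, the chain rule gives
$$\|v\circ\varphi\|_{m,\infty}\le C\|v\|_{m,\infty},\qquad\|v\circ\varphi-v\circ\psi\|_{m,\infty}\le C\|v\|_{m+1,\infty}\|\varphi-\psi\|_{m,\infty}.$$
Thus (W$_\nu$) holds for every finite $\nu\ge2$, and Proposition 7 applies. Moreover,
$$\|v\|_{m+1,\infty}\le C\int_{M_t}|\chi Q(p)|.$$
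In case 1, the right side is bounded. In case 2, it is at most $C(\|Q(0)\chi\|_1+\|p\|_1)$, which is bounded on finite intervals by (7). Hence $T^*=\infty$. ∎

**Remark.** For general $V$, boundedness of $Q$ alone is not enough. Take $d=3$, $A=0$, $\chi=1$, $Q=-1$ and $\Omega=B_1$. Let $V$ be spanned by $v_0(x)=x(1+|x|^2)^{-5/8}$, with $\|v_0\|_V=1$. Then $M_t$ is a ball whose radius solves $\omega\dot r=4\pi r^4(1+r^2)^{-5/4}$, and this radius blows up in finite time. Theorem A, in contrast, needs no cutoff.

## 6. Proof of Theorem A

### 6.1 The kernel

Let $H_\tau(z)=(4\pi\tau)^{-d/2}e^{-|z|^2/4\tau}$. The kernel of $(1-\Delta)^{-s}$ is
$$G=G_s=\frac1{\Gamma(s)}\int_0^\infty e^{-\tau}\tau^{s-1}H_\tau\,d\tau.\tag{8}$$
For $s>1$, the integral converges in $W^{2,1}$. Differentiating under the integral sign gives
$$\frac{|DG(z)|}{|z|}+|D^2G(z)|+|z||D^3G(z)|\le Ck(z),\qquad k(z):=\int_0^\infty\tau^{\frac{\alpha-d}2-1}e^{-\tau-|z|^2/8\tau}d\tau.\tag{9}$$
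The function $k$ is radially decreasing and decays exponentially. For $|z|\le1$,
$$k(z)\asymp\begin{cases}|z|^{\alpha-d},&\alpha<d,\\ \log(e/|z|),&\alpha=d,\\ 1,&\alpha>d.\end{cases}\tag{10}$$
In particular, $(1+|z|)k\in L^\nu$ whenever $0\le1-1/\nu<\gamma_*$.

For matrix fields $\sigma$, define
$$(\mathcal K\sigma)_{il}=-\omega^{-1}\sum_j\sigma_{ij}*\partial_j\partial_lG.$$
Then $|\mathcal K\sigma|\le Ck*|\sigma|$. The symbol of $\mathcal K$ is right multiplication by $\omega^{-1}(1+|\xi|^2)^{-s}\xi\xi^T$, so $\mathcal K$ is bounded and nonnegative on $L^2$.

Put $M=\varphi(\Omega)$, $P=f\circ\varphi^{-1}$ and $\mathbb E=E_\varphi\circ\varphi^{-1}$. Extend $P$ and $\mathbb E$ by zero outside $M$. For $v=v[\varphi,f]$, equation (1b) says
$$\omega(1-\Delta)^sv=\operatorname{div}\sigma,\qquad\sigma=\mathbb E\,Dv+PI.$$
Hence
$$v=\omega^{-1}\sigma*\nabla G,\qquad Dv+\mathcal K\mathbb E\,Dv=-\mathcal K(PI).\tag{11}$$

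### 6.2 Estimates independent of the shape

**Lemma 8.** *Every bounded matrix field $X$ satisfies $\|X\|_\infty\le C\|X+\mathcal K\mathbb EX\|_\infty$, with $C=C(d,s,\omega,\Lambda)$.*

*Proof.* Write $Y=X+\mathcal K\mathbb EX$. Suppose first that $X\in L^2$. Pairing with $\mathbb EX$ and using $\mathcal K\ge0$ gives
$$\|\mathbb EX\|_2^2\le\Lambda\langle X,\mathbb EX\rangle\le\Lambda\langle Y,\mathbb EX\rangle.$$
Thus $\|\mathbb EX\|_2\le\Lambda\|Y\|_2$, and so $\|X\|_2\le C\|Y\|_2$.

Now let $X$ be bounded, and put $\vartheta(x)=e^{-\varepsilon|x-x_0|}$. Then
$$\vartheta X+\mathcal K\mathbb E(\vartheta X)=\vartheta Y+Z,\qquad|Z|\le C\big(k\,(e^{\varepsilon|\cdot|}-1)\big)*|\vartheta X|.$$
The last kernel tends to $0$ in $L^1$ as $\varepsilon\to0$. For a fixed small $\varepsilon$, we can therefore absorb $Z$ in the $L^2$ estimate, obtaining $\|\vartheta X\|_2\le C\|\vartheta Y\|_2$. Hence
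$$\sup_{x_0}\|X\|_{L^2(B_1(x_0))}\le C\|Y\|_\infty.$$

Finally, $|X|\le|Y|+Ck*|X|$. Split $k$ into a part with small $L^1$ norm and a bounded part with compact support. This gives $\|X\|_\infty\le\frac12\|X\|_\infty+C\|Y\|_\infty$. ∎

**Lemma 9.** *Let $f\in L^q$, where $2\le q<\infty$ and $q>d/\alpha$. Then $v\in C_0^1$, and*
$$\|Dv\|_\infty\le C\,\|k*|P|\|_\infty,\qquad\|v\|_{1,\infty}\le C_q\|P\|_q,\qquad\|v\|_{1,\infty}\le C\|P\|_\infty.\tag{12}$$
*The constants do not depend on $\varphi$ or $\Omega$. With $v_M=v[\varphi,1]$, we also have*
$$\int_M\operatorname{div}v=\int_MP\operatorname{div}v_M.\tag{13}$$

*Proof.* The field $\sigma$ lies in $L^2$ and has compact support. Suppose $\sigma\in L^\nu$ with $2\le\nu<q$. Young's inequality gives $Dv=-\mathcal K\sigma\in L^{\nu_1}$, where $1/\nu_1=\max(1/q,\,1/\nu-\gamma_*/2)$. Then $\sigma\in L^{\nu_1}$ as well. After finitely many steps, $\sigma\in L^q$.

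Since $DG$ and $D^2G$ lie in $L^{q'}$, (11) shows that $v\in C_0^1$. Lemma 8 now gives the first estimate in (12). The other two follow from it, the first formula in (11), and Hölder's inequality.

For (13), test the equation for $v$ with $v_M$, and the equation for $v_M$ with $v$. The left sides agree by symmetry. ∎

### 6.3 Dependence on the deformation

**Lemma 10.** *Property (W$_q$) holds with $m=1$, for $q$ as in Lemma 9.*

*Proof.* Boundedness follows from (12). It therefore suffices to compare $\varphi,\psi\in\mathcal D_L^1$ with $\delta=\|\varphi-\psi\|_{1,\infty}\le1/(2L)$. Let $\|f\|_q=1$.

Put $X_\varphi=Dv[\varphi,f]\circ\varphi$, and put $\sigma_\varphi=E_\varphi X_\varphi+fI$ on $\Omega$. By (12), these are bounded in $L^\infty$ and $L^q$ respectively. Define
$$\mathcal K_\varphi\sigma(x)=-\frac1\omega\int_\Omega\sigma(y)\,D^2G(\varphi(x)-\varphi(y))\,J_\varphi(y)\,dy.$$
Changing variables in (11) gives $X_\varphi=-\mathcal K_\varphi\sigma_\varphi$ and
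$$W(\varphi)f(x)=\frac1\omega\int_\Omega\sigma_\varphi(y)\,\nabla G(\varphi(x)-\varphi(y))\,J_\varphi(y)\,dy.\tag{14}$$

The segment from $\varphi(x)-\varphi(y)$ to $\psi(x)-\psi(y)$ has length at most $\delta|x-y|$. Its distance from $0$ is at least $|x-y|/(2L)$. Put
$$\kappa(z)=(1+|z|)\,k\big(z/(2L)\big)\in L^{q'}.$$
By (9), both integral kernels above are bounded by $C\kappa(x-y)$. They change by at most $C\delta\kappa(x-y)$ when $\varphi$ is replaced by $\psi$, because the factor $|x-y|$ compensates for the additional derivative of $G$. In particular,
$$\|\mathcal K_\varphi\|_{L^q\to L^\infty}\le C,\qquad\|\mathcal K_\varphi-\mathcal K_\psi\|_{L^q\to L^\infty}\le C\delta.$$

The difference $Z=X_\varphi-X_\psi$ satisfies
$$Z+\mathcal K_\varphi E_\varphi Z=-(\mathcal K_\varphi-\mathcal K_\psi)\sigma_\psi-\mathcal K_\varphi(E_\varphi-E_\psi)X_\psi .$$
The right side is $O(\delta)$ in $L^\infty$. Lemma 8, applied to $Z\circ\varphi^{-1}$, gives $\|Z\|_\infty\le C\delta$. Hence $\|\sigma_\varphi-\sigma_\psi\|_q\le C\delta$.

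Formula (14) and the identity $D(W(\varphi)f)=X_\varphi D\varphi$ now give $\|W(\varphi)f-W(\psi)f\|_{1,\infty}\le C\delta$. ∎

Proposition 7 therefore provides the unique maximal solution.

### 6.4 Global existence

Assume (3), fix $T<\infty$, and work on $[0,\min(T,T^*))$. Extend $p$ by zero, and put $P=Q(p)1_{M_t}$.

*Volume and mass.* By (12), $\|Dv_{M_t}\|_\infty\le C$. So (13) and $\gamma_*\le1$ give
$$\frac d{dt}|M_t|=\int_{M_t}\operatorname{div}v\le C\|P\|_1\le C\big(|M_t|+\|p\|_1\big).$$
Together with (7), this yields $|M_t|+\|p(t)\|_1\le C_T$.

*A logarithmic bound.* Write $\gamma=\gamma_*$, and let $0<\rho\le1$. Define $\nu$ by $1/\nu=1-3\gamma/4$, so that $k\in L^\nu$. Hölder's inequality gives
$$\int_{|z|<\rho}k(z)|p(x-z)|^\gamma dz\le\|k\|_\nu\,\|p\|_2^\gamma\,|B_\rho|^{\gamma/4}$$
and
$$\int_{|z|\ge\rho}k(z)|p(x-z)|^\gamma dz\le\|k1_{|z|\ge\rho}\|_{1/(1-\gamma)}\,\|p\|_1^\gamma\le C\log(e/\rho)\,\|p\|_1^\gamma .$$
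The last step follows from (10). If $\alpha<d$, then $k^{1/(1-\gamma)}\asymp|z|^{-d}$ near $0$. If $\alpha\ge d$, the norm is a supremum.

Choose $\rho=(e+\|p\|_2)^{-4/d}$. By (12),
$$\|Dv(t)\|_\infty\le C_T\log\big(e+\|p(t)\|_2\big).$$
On the other hand, (6) gives
$$\log\big(e+\|p(t)\|_2\big)\le C_T+C\int_0^t\|Dv\|_\infty .$$
Gronwall's lemma now bounds $\|Dv\|_\infty$. Then (6) bounds $\|p\|_q$, and hence $\|P\|_q$. By (12), $\|v\|_{1,\infty}$ is bounded. Proposition 7 gives $T^*=\infty$.

These bounds are uniform for $p_0$ in bounded subsets of $L^q$, so Proposition 7 also gives the Lipschitz dependence. The assertion for bounded $Q$ is the last estimate in (12). ∎

## 7. Proof of Theorem B

### Part (a)

Suppose that such a field $v$ exists. Given $0<\varepsilon<1/2$, choose a small time $t$ at which the equation holds, $v(t)$ is Lipschitz, and $\operatorname{Lip}(\varphi(t)-\mathrm{id})\le\varepsilon$.

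Put $x_0=\varphi(t,0)$ and $\Psi(z)=\frac14z_1z_2H_1(z)$. Define
$$\mathcal I(\tau)=\tau\,(\partial_1\partial_2H_\tau*1_{M_t})(x_0)=\int_{(M_t-x_0)/\sqrt\tau}\Psi .$$
Then $|\mathcal I|\le\|\Psi\|_1$.

The map $\psi_\tau(y)=(\varphi(t,\sqrt\tau y)-x_0)/\sqrt\tau$ is bi-Lipschitz. It satisfies $|\psi_\tau(y)-y|\le\varepsilon|y|$ and $\det D\psi_\tau=1+O(\varepsilon)$. Changing variables and using the Gaussian decay of $\Psi$ and $\nabla\Psi$, we obtain
$$\mathcal I(\tau)=\int_{(0,\tau^{-1/2})^d}\Psi+O(\varepsilon),$$
uniformly in $\tau$. Since $\int_{(0,\infty)^d}\Psi>0$, a small choice of $\varepsilon$ gives $\mathcal I(\tau)\ge c>0$ for all small $\tau$.

By (8), for $\delta>0$,
$$\omega\,(H_\delta*\partial_2v_1)(x_0)=\frac1{\Gamma(s)}\int_0^\infty e^{-\tau}\tau^{s-1}\frac{\mathcal I(\tau+\delta)}{\tau+\delta}\,d\tau .$$
Because $s\le1$, the right side tends to $+\infty$ as $\delta\to0$. The left side is bounded by $\omega\|Dv(t)\|_\infty$. This is a contradiction. ∎

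### Part (b)

Theorem A, with $q=\infty$, gives a unique maximal solution. The problem is invariant under $O(d)$, so by uniqueness $\varphi(t)$ commutes with $O(d)$. Hence $M_t$ is a ball $B_{r(t)}$.

Testing (1c) with $1$ gives $\int p=m_0:=\int p_0>0$. Estimate (7) gives $\int|p|\le m_0$. Therefore $p\ge0$.

*Step 1: small balls contract.* We first show that $-\Delta G\ge ck$ near the origin.

- If $\alpha\le d$, write $-\Delta G_s=G_{s-1}-G_s$. By (8) and (10), $G_{s-1}\asymp k$ and $G_s=o(k)$ near $0$.
- If $\alpha>d$, the Fourier transform of $-\Delta G$ is nonnegative, nonzero and integrable. So $-\Delta G$ is continuous and positive at $0$, while $k$ is bounded.

Let $M=B_r$ with $r$ small, and put $k_r=\int_{B_r}k$. By (10), $k_r\asymp r^dk(2re_1)$ and $k_r\ge c|M|^{\gamma_*}$.

Since $k$ is radially decreasing, $\|k*1_M\|_\infty\le k_r$. Thus (12) gives $\|Dv_M\|_\infty\le Ck_r$. As $\mathbb E$ is supported in $M$, it follows that $\|\mathcal K\mathbb E\,Dv_M\|_\infty\le Ck_r^2$. Taking the trace in (11), we obtain on $M$
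$$\operatorname{div}v_M\le\omega^{-1}\Delta G*1_M+Ck_r^2\le-ck_r+Ck_r^2\le-c'|M|^{\gamma_*},$$
provided that $r<r_*$ for a suitable $r_*\le1$.

By (13), the radius decreases, and so stays below $r_*$. Moreover,
$$\frac d{dt}|M_t|\le-c\,|M_t|^{\gamma_*}\int_{M_t}p^\gamma.\tag{15}$$

*Step 2: a lower bound for the stress.* We claim that, with $c>0$ independent of time,
$$\int_{M_t}p^\gamma\ge c\,|M_t|^{1-\gamma}.\tag{16}$$
For $\gamma\ge1$, this is Jensen's inequality.

Suppose instead that $\alpha/d<\gamma<\min(1,2s/d)$. We show that diffusion prevents $p$ from concentrating inside the ball. Since $\gamma-\alpha/d<2/d$, we can choose $\ell>d\gamma/\alpha$ such that
$$\beta:=\gamma(1-1/\ell)<2/d.$$
Put $\nu=\max(2,\ell)$ and
$$f(t,y)=r^dp(t,ry)\quad(y\in B_1),\qquad Y(t)=\int_{B_1}f^\nu=r^{d(\nu-1)}\int_{M_t}p^\nu .$$
Then $\int f=m_0$, so $Y\ge c$.

We have $Q(p)\le1+p^\gamma$, $k(z)\le C|z|^{\alpha-d}$ and $\ell/\gamma>d/\alpha$. Estimate (12), Hölder's inequality and interpolation between $L^1$ and $L^\nu$ therefore give
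$$\|Dv\|_\infty\le C\big(1+r^{\alpha-d\gamma}\|f\|_\ell^\gamma\big)\le Cr^{-2}\,Y^{\beta/(\nu-1)}.$$
Here we used $d\gamma-\alpha<2$ and $r\le1$.

The solution is bounded on compact time intervals, so Lemma 1 applies to $\Phi=|u|^\nu$, modified outside the range of $u$. It gives
$$\frac d{dt}\int_{M_t}p^\nu=-\frac{4(\nu-1)}\nu\int_{M_t}|\nabla p^{\nu/2}|^2-(\nu-1)\int_{M_t}p^\nu\operatorname{div}v .$$

Apply Nash's inequality on $B_1$,
$$\|g\|_2^{2+4/d}\le C\|g\|_{H^1}^2\|g\|_1^{4/d},$$
to $g=f^{\nu/2}$. Hölder's inequality gives $\|g\|_1\le CY^{(\nu-2)/(2\nu-2)}$. Hence
$$\int_{B_1}|\nabla f^{\nu/2}|^2+Y\ge c\,Y^{1+\frac{2}{d(\nu-1)}}.$$
Combining these estimates with $\dot r\le0$, we get
$$\dot Y\le r^{-2}\Big(-cY^{1+\frac2{d(\nu-1)}}+CY+CY^{1+\frac\beta{\nu-1}}\Big).$$
Since $\beta<2/d$, the right side is negative for large $Y$. So $Y$ is bounded on $[0,T^*)$. Finally,
$$m_0\le\Big(\int f^\gamma\Big)^{\frac{\nu-1}{\nu-\gamma}}\,Y^{\frac{1-\gamma}{\nu-\gamma}}$$
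gives $\int f^\gamma\ge c$. After rescaling, this is (16).

*Step 3: conclusion.* By (15) and (16),
$$\frac d{dt}|M_t|^{\gamma-\gamma_*}\le-c<0\qquad\text{almost everywhere on }[0,T^*).$$
Since $|M_t|>0$, it follows that $T^*\le|\Omega|^{\gamma-\gamma_*}/c<\infty$. ∎

## References

[1] D.-N. Hsieh, S. Arguillère, N. Charon, L. Younes, *Diffeomorphic shape evolution coupled with a reaction-diffusion PDE on a growth potential*, Quart. Appl. Math. 80 (2022); arXiv:2101.06508.

[2] D.-N. Hsieh, S. Arguillère, N. Charon, L. Younes, *Mechanistic modeling of longitudinal shape changes: equations of motion and inverse problems*, SIAM J. Appl. Dyn. Syst. 21 (2022); arXiv:2003.05512.

[3] N. Charon, L. Younes, *Shape spaces: from geometry to biological plausibility*, arXiv:2205.01237.

[4] Z. Zhou, *A numerical PDEs approach to evolution equations in shape analysis based on regularized morphoelasticity*, arXiv:2604.04984.

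[5] A. Bressan, M. Lewicka, *A model of controlled growth*, Arch. Ration. Mech. Anal. 227 (2018); arXiv:1608.08645.

[6] H. Abels, J. Blawid, G. Dolzmann, *Local well-posedness of a model for stress-driven growth in the presence of nutrients*, arXiv:2604.01812.

[7] A. Cialdea, V. Maz'ya, *Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients*, J. Math. Pures Appl. 84 (2005).

[8] A. Carbonaro, O. Dragičević, *Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients*, J. Eur. Math. Soc. 22 (2020); arXiv:1611.00653.

[9] A. F. M. ter Elst, R. Haller-Dintelmann, J. Rehberg, P. Tolksdorf, *On the $L^p$-theory for second-order elliptic operators in divergence form with complex coefficients*, arXiv:1903.06692.

[10] S. Hofmann, C. Kenig, S. Mayboroda, J. Pipher, *The regularity problem for second order elliptic operators with complex-valued bounded measurable coefficients*, arXiv:1301.5209.

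[11] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[12] L. Younes, *Shapes and Diffeomorphisms*, 2nd ed., Springer, 2019.
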